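\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\def\MZ{{\mathbb{Z}}}
\def\bx{{\mathbf{x}}}

\title{Free regular length functions in $\mathbb{Z}^n$:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Kharlampovich, Myasnikov, Remeslennikov and Serbin proved that a finitely generated group with a regular free length function in $\MZ^n$ is built from a free group by length-preserving HNN-extensions over centralizers, and that, conversely, such a length function extends to a suitable HNN-extension. We give short proofs of both statements, working in the group itself as a metric space. The extended length function is obtained as a minimum of tree metrics, and it inherits regularity from them. The only results we quote are the basic facts on HNN-extensions and their Bass--Serre trees.
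\end{abstract}

\tableofcontents

\section{Introduction}

Kharlampovich, Myasnikov, Remeslennikov and Serbin \cite{KMRS} determined the finitely generated groups which have a regular free length function in $\MZ^n$. Their result has two halves. Such a group is an iterated HNN-extension of a free group of a special kind \cite[Theorem 7]{KMRS}, and a regular free length function extends from a group to a suitable HNN-extension of it \cite[Theorem 8]{KMRS}. In this paper we derive both halves from the axioms by short metric arguments.

\medskip\noindent
{\bf Length functions and splittings}.
Length functions on groups go back to Lyndon \cite{L}. They correspond to actions on $\Lambda$-trees, as was shown by Chiswell, Morgan and Shalen, and Alperin and Bass (see \cite{MS,AB,Ch}). Under this correspondence regularity says that the branch points lie in the orbit of the base point \cite{KMS}. The group then contains the median of any three of its elements, so it is a median group in the sense of Basarab \cite{Bas}.

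Bass \cite{B} decomposed actions on $(\Lambda\oplus\MZ)$-trees into graphs of groups acting on $\Lambda$-trees, and proved a combination theorem in the opposite direction. His theory was applied to $\MZ^n$-trees by Martino and O Rourke \cite{MO} and by Kharlampovich, Myasnikov and Serbin \cite{KMS2}. O Rourke \cite{OR} gives a detailed account of it and extends it to affine actions.

\medskip\noindent
{\bf Earlier proofs and the present one}.
The proof in \cite{KMRS} represents elements by infinite words. Its first half rests on an analysis of commuting words, a Nielsen-type reduction process and Stallings' pregroups. Its second half uses the first to move the associated subgroups into good position. It then constructs the stable letter as an infinite word, and needs normal forms and a second pregroup to identify the resulting group and check regularity.

The other available route is through Bass's theorems. There one first constructs $\Lambda$-trees for the vertex groups, enlarges them so that the relevant ends have full $\Lambda$-type, finds additional ends for the trivial edge groups, and glues along ends. Freeness of the resulting action is a further step, and regularity is not part of the conclusion.

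We use neither infinite words nor $\Lambda$-trees, and we never add a point to the group. The main simplification is in the second half. Let $G$ be an HNN-extension of $H$. For each edge of the Bass--Serre tree, join the two corresponding cosets of $H$ by a single bridge with endpoints on the axes of the edge group. This gives a tree metric with medians on $G$, which need not be invariant. When the endpoints slide forward along the axes, each distance can only drop, and it eventually becomes constant. So the minimum over all positions of the bridges is again a tree metric with medians, and it is invariant. Freeness then amounts to the absence of elements of order two. This argument does not depend on the first half, and it works for any $H$, any ordered abelian group and any number of stable letters.

Several ingredients are known, although we prove them here. Section \ref{sec:axes} is the standard theory of axes \cite{MS,AB,Ch}, carried out inside the group. The quotient tree and the homomorphisms on edge groups in Section \ref{sec:structure} are Bass's, and our bridge lengths and condition (A3) correspond to his end maps and his requirement that ends lie in distinct orbits. Joining trees at points is the device behind graphs of actions \cite{Lev}. Centralizers are oriented by their shortest elements in Nikolaev and Serbin \cite{NS}.

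\medskip\noindent
{\bf Results}.
Section \ref{sec:prelim} restates the axioms in metric terms, and Section \ref{sec:axes} treats axes and centralizers. In Section \ref{sec:structure} we prove Theorem \ref{th:structure}, which contains \cite[Theorem 7]{KMRS} with all five of its conditions. In Section \ref{sec:hnn} we prove the converse, Theorem \ref{th:converse}. Its case of one stable letter, Corollary \ref{co:one}, contains \cite[Theorem 8]{KMRS}. Together the two theorems give a necessary and sufficient condition for each fixed $n$ (Corollary \ref{co:iff}).

\section{Length functions, medians, HNN-extensions}
\label{sec:prelim}

Throughout, $\Lambda$ is an ordered abelian group, with the metric $|t-t'|$. The groups $\MZ^n$ and $\Lambda\oplus\MZ$ carry the right lexicographic order, and $\MZ[t]$ is the union of the chain $0\subset\MZ\subset\MZ^2\subset\cdots$.

\subsection{Regular free length functions}

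For a function $l:G\to\Lambda$ on a group put $(f\cdot g)=\frac12(l(f)+l(g)-l(f^{-1}g))$. It is a {\em regular free length function} if for all $f,g,h\in G$:
\begin{enumerate}
\item[(L1)] $l(g)\geq 0$ and $l(1)=0$;
\item[(L2)] $l(g)=l(g^{-1})$;
\item[(L3)] $(g\cdot f)>(g\cdot h)$ implies $(f\cdot h)=(g\cdot h)$;
\item[(L4)] $(f\cdot g)\in\Lambda$;
\item[(L5)] $l(g^2)>l(g)$ if $g\neq 1$;
\item[(L6)] some $u\in G$ satisfies $l(u)=(f\cdot g)$, $l(f)=l(u)+l(u^{-1}f)$ and $l(g)=l(u)+l(u^{-1}g)$.
\end{enumerate}
An element $g$ is {\em cyclically reduced} if $l(g^2)=2l(g)$, and a subgroup is cyclically reduced if all its elements are. By a {\em centralizer} we mean the centralizer of a non-trivial element. If $\Lambda=\MZ^n$, the {\em height} $ht(g)$ is the least $i$ with $l(g)\in\MZ^i$.

\subsection{Median trees}

In a set with a $\Lambda$-valued metric $d$ put
$$[x,y]=\{u\mid d(x,u)+d(u,y)=d(x,y)\},\qquad
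(x\cdot y)_o=\tfrac12(d(o,x)+d(o,y)-d(x,y)).$$
A sequence $x_0,\ldots,x_k$ is {\em geodesic} if $d(x_0,x_k)=\sum d(x_{i-1},x_i)$. We call the space a {\em median tree} if the following hold for all $o,x,y,z$.
\begin{enumerate}
\item[(M1)] The two largest of the sums $d(o,x)+d(y,z)$, $d(o,y)+d(x,z)$, $d(o,z)+d(x,y)$ are equal. Equivalently, the two smallest of $(y\cdot z)_o$, $(x\cdot z)_o$, $(x\cdot y)_o$ are equal.
\item[(M2)] The set $[x,y]\cap[y,z]\cap[x,z]$ contains a point, the {\em median} of $x,y,z$.
\end{enumerate}
Segments may have gaps; for instance, $[x,y]$ may consist of $x$ and $y$ alone. We need three facts about median trees and one about $\Lambda$.

\begin{enumerate}
\item[(T1)] Points $x,y\neq o$ lie {\em in the same direction at $o$} if $o\notin[x,y]$, that is, if $(x\cdot y)_o>0$. By (M1) this is an equivalence relation. Every $u\neq o$ in $[o,x]$ lies in the direction of $x$, because $(u\cdot x)_o=d(o,u)$.

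\item[(T2)] If consecutive terms of $x_0,\ldots,x_k$ are distinct and $x_i\in[x_{i-1},x_{i+1}]$ for $0<i<k$, then the sequence is geodesic. Indeed, by induction $x_0$ lies in the direction of $x_{k-2}$ at $x_{k-1}$, while $x_k$ does not.

\item[(T3)] The map $u\mapsto d(o,u)$ embeds $[o,x]$ isometrically into $\Lambda$. Indeed, for $u,v\in[o,x]$ axiom (M1) gives $(u\cdot v)_o\geq\min\{d(o,u),d(o,v)\}$, that is, $d(u,v)\leq|d(o,u)-d(o,v)|$. In particular, the median of $o,x,y$ is unique, since its distance from $o$ is $(x\cdot y)_o$.

\item[(T4)] If the difference of two isometric embeddings of a space into $\Lambda$ takes the same value at two distinct points, then it is constant. Indeed, a point of $\Lambda$ is determined by its distances from two distinct points.
\end{enumerate}

\begin{lemma}
\label{le:metric}
A function $l:G\to\Lambda$ is a regular free length function if and only if $d(f,g)=l(f^{-1}g)$ makes $G$ a median tree and $G$ has no element of order two.
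\end{lemma}
\begin{proof}
By left invariance, (L3) is equivalent to (M1). Axiom (L6) says that $u$ is a median of $1,f,g$, so it is equivalent to (M2), and it implies (L4).

Assume (L1)--(L6). As $(f\cdot 1)=(g\cdot 1)=0$, axiom (L3) gives $(f\cdot g)\geq0$, which is the triangle inequality. For $g\neq1$ we get $l(g)<l(g^2)\leq 2l(g)$, so $l(g)>0$ and $g^2\neq1$.

In the other direction only (L5) remains. Let $m$ be the median of $g^{-1},1,g$, so that $l(g^2)=2l(g)-2l(m)$. For either sign, the point $g^{\pm1}m$ lies in $[1,g^{\pm1}]$ at distance $l(g)-l(m)$ from $1$. If $l(g^2)\leq l(g)$, this distance is at most $l(m)$. By (T3) both points then lie in $[1,m]$ and coincide. Hence $g^2=1$, and so $g=1$.
\end{proof}

Edges of simplicial trees are oriented, and $\bar e$ is the reverse of $e$. Let $T$ be a simplicial tree with a median tree $(Y_v,d)$ for each vertex $v$. For each edge $e=(v,w)$ choose a point $x_e\in Y_v$, and join $x_e$ to $x_{\bar e}$ by a {\em bridge} of length $\delta(x_e,x_{\bar e})=\delta(x_{\bar e},x_e)>0$. This defines a path metric on the disjoint union of the $Y_v$. Explicitly, if $\varepsilon_1,\ldots,\varepsilon_r$ is the reduced path from $v$ to $w\neq v$, and $x_i=x_{\varepsilon_i}$, $y_i=x_{\bar\varepsilon_i}$, then the distance from $f\in Y_v$ to $g\in Y_w$ is
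\begin{equation}
\label{eq:path}
d(f,x_1)+\delta(x_1,y_1)+d(y_1,x_2)+\cdots+\delta(x_r,y_r)+d(y_r,g).
\end{equation}

\begin{lemma}
\label{le:bridge}
With this metric the union of the $Y_v$ is a median tree.
\end{lemma}
\begin{proof}
The axioms involve at most four points, so we may take $T$ finite and, by induction, a single edge. Suppose that one of the three or four given points is alone on its side. Replacing it by the endpoint of the bridge on the other side lowers its distances to the remaining points by a common amount. This does not affect (M1), and a median of the new triple is a median of the old one. If there are two points on each side, then the two sums in (M1) which cross the bridge are equal and exceed the third.
\end{proof}

\subsection{HNN-extensions}
\label{subsec:hnn}

Given isomorphisms $\phi_j:C_j\to D_j$, $j\in J$, between subgroups of $H$, consider
\begin{equation}
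\label{eq:hnn}
G=\langle H,\ s_j\ (j\in J)\mid s_j^{-1}cs_j=\phi_j(c)\ \ (c\in C_j)\rangle.
\end{equation}
We quote the following from \cite[I.5]{Serre} and \cite[IV.2]{LS}.

Let a group $G$ act on a simplicial tree without inversions and transitively on vertices. Let $H$ be the stabilizer of a vertex, and let $E$ be any set of representatives of the $H$-orbits of edges starting at this vertex. Then $E$ is partitioned into pairs $\{e_j,e_j'\}$ with $s_je_j'=\bar e_j$ for some $s_j\in G$, and $G$ has the presentation (\ref{eq:hnn}), where $C_j$ and $D_j$ are the stabilizers $G_{e_j}$ and $G_{e_j'}$. Conversely, every presentation (\ref{eq:hnn}) arises in this way from a tree with vertex set $G/H$, its {\em Bass--Serre tree}.

Every element of finite order in (\ref{eq:hnn}) is conjugate into $H$. A word which involves stable letters and represents an element of $H$ has a subword $s_j^{-1}cs_j$ with $c\in C_j$, or $s_jcs_j^{-1}$ with $c\in D_j$ (Britton's lemma).

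\begin{defn}
Let $H$ have a regular free length function $l$. The extension (\ref{eq:hnn}) is {\em admissible} if
\begin{enumerate}
\item[(A1)] each $C_j$ and each $D_j$ is trivial or a cyclically reduced centralizer in $H$;
\item[(A2)] $l(\phi_j(c))=l(c)$ for all $c\in C_j$;
\item[(A3)] one can choose a shortest non-trivial element $a_j$ in each $C_j\neq1$ so that, with $b_j=\phi_j(a_j)^{-1}$, no two entries of the list of all $a_j$ and $b_j$ are conjugate in $H$.
\end{enumerate}
\end{defn}

\section{Axes and commutation}
\label{sec:axes}

Let $G$ have a regular free length function in $\Lambda$, and view $G$ as a median tree. The {\em axis} of an element $a\neq1$ is
$$L(a)=\{x\in G\mid x\in[a^{-1}x,ax]\}=\{x\in G\mid x^{-1}ax\ \mbox{is cyclically reduced}\}.$$
It is invariant under $C_G(a)$. The median of $a^{-1}g,g,ag$ is called the {\em foot} of $g$.

\begin{lemma}
\label{le:axis}
There are a positive $\|a\|\in\Lambda$ and an isometric embedding $p_a:L(a)\to\Lambda$ with $p_a(ax)=p_a(x)+\|a\|$. If $x,y\in L(a)$ then $[x,y]\subseteq L(a)$. The foot $m$ of any $g\in G$ lies in $L(a)$, belongs to $[g,x]$ for every $x\in L(a)$, and satisfies
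\begin{equation}
\label{eq:displacement}
d(g,ag)=\|a\|+2d(g,m).
\end{equation}
\end{lemma}
\begin{proof}
Axiom (L5) for $g^{-1}ag$ says that $2d(g,m)<d(g,ag)$. The points $m$ and $am$ lie in $[g,ag]$, at distance $d(g,m)$ from $g$ and from $ag$ respectively. By (T3) the sequence $g,m,am,ag$ is geodesic, and so is its translate by $a^{-1}$. Thus $a^{\pm1}m$ lies in the direction of $a^{\pm1}g$ at $m$. Since $m$ is the median, these two directions are different and neither contains $g$. In particular $m\in L(a)$.

We claim that if $o,x\in L(a)$ are distinct, then $x$ lies in the direction of $ao$ or of $a^{-1}o$ at $o$. Otherwise both $x,o,ao,ax$ and $x,o,a^{-1}o,a^{-1}x$ are geodesic by (T2). Then $ax$ and $a^{-1}x$ both lie in the direction of $o$ at $x$, contrary to $x\in L(a)$.

Taking $o=m$ we obtain $m\in[g,x]$ for all $x\in L(a)$. If $g\in[x,y]$ with $x,y\in L(a)$, it follows that $d(x,y)=d(x,m)+2d(m,g)+d(m,y)$, whence $g=m\in L(a)$. So the median of three points of $L(a)$ lies in $L(a)$, and by the claim it is one of the three.

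Fix $o\in L(a)$. Put $p_a(o)=0$, and put $p_a(x)=\pm d(o,x)$ if $x$ lies in the direction of $a^{\pm1}o$. By the previous paragraph $p_a$ is isometric. The difference $p_a(ax)-p_a(x)$ equals $\|a\|:=d(o,ao)$ at $x=o$ and at $x=a^{-1}o$, hence everywhere by (T4). The geodesic $g,m,am,ag$ now gives (\ref{eq:displacement}).
\end{proof}

By (\ref{eq:displacement}), $\|a\|$ is the least length of a conjugate of $a$, and $\|a\|=l(a)$ if $a$ is cyclically reduced. By (T4) the {\em coordinate} $p_a$ is unique up to an additive constant, and we use it to order $L(a)$. Left multiplication by $g$ maps $L(a)$ onto $L(gag^{-1})$ and preserves coordinates up to a constant.

\begin{lemma}
\label{le:centralizer}
There is an injective homomorphism $\tau_a:C_G(a)\to\Lambda$ such that $p_a(hx)=p_a(x)+\tau_a(h)$. Hence $C_G(a)$ is abelian and is the centralizer of each of its non-trivial elements. If $a$ is cyclically reduced, then so is $C_G(a)$, and $\tau_a$ is isometric.
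\end{lemma}
\begin{proof}
For $h\in C_G(a)$ the difference $p_a(hx)-p_a(x)$ is the same at $x$ and at $ax$, so it is a constant $\tau_a(h)$ by (T4). Clearly $\tau_a$ is additive, and $\tau_a(h)=0$ gives $hx=x$, that is, $h=1$. Thus all centralizers are abelian. Consequently, if two non-trivial elements commute, the centralizer of each contains that of the other. Finally, if $1\in L(a)$ then $l(h)=|p_a(h)-p_a(1)|=|\tau_a(h)|$ for all $h\in C_G(a)$, and so $l(h^2)=2l(h)$.
\end{proof}

\section{Splittings of regular $\MZ^n$-free groups}
\label{sec:structure}

In this section $G$ has a regular free length function in $\MZ^n$, $n\geq1$. The sets $G_i=\{g\mid ht(g)\leq i\}$ form a chain of subgroups $1=G_0\leq G_1\leq\cdots\leq G_n=G$. The restriction of $l$ to $G_i$ is a regular free length function in $\MZ^i$, since $l(u)\leq l(f)$ in (L6). Put $H=G_{n-1}$, and let $\lambda:\MZ^n\to\MZ$ be the last coordinate.

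\subsection{The tree of cosets}

The map $\lambda$ is additive and monotone, and $\lambda(d(x,y))=0$ exactly when $xH=yH$. So $\lambda\circ d$ makes $G/H$ a median tree with integer distances. Let $T$ be the graph on $G/H$ in which distinct cosets $v,w$ are adjacent if $[v,w]=\{v,w\}$.

\begin{lemma}
\label{le:tree}
The graph $T$ is a tree, its reduced paths are geodesic sequences, and $G$ acts on it without inversions.
\end{lemma}
\begin{proof}
Between two distinct non-adjacent cosets lies a third, so $T$ is connected by induction on the distance. If $u,v,w$ is a reduced path, its median lies in $\{u,v\}\cap\{v,w\}$, so $v\in[u,w]$. By (T2) all reduced paths are geodesic, and hence $T$ has no circuits. If an element inverts an edge, then some conjugate $g$ of it satisfies $g\notin H$ and $g^2\in H$, contrary to (L5).
\end{proof}

\subsection{Edge stabilizers}

Let $e=(v,w)$ be an edge of $T$, and let $x,x'\in v$, $y,y'\in w$. Of the three sums in (M1) for these points, only $d(x,x')+d(y,y')$ has last coordinate $0$. Therefore
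$$d(x,y)+d(x',y')=d(x,y')+d(x',y).$$
It follows that for $c\in G_e$ the value
$$\beta_e(c)=d(x,cy)-d(x,y)=d(c^{-1}x,y)-d(x,y)$$
depends neither on $x\in v$ (by the first expression) nor on $y\in w$ (by the second). Independence of $y$ shows that $\beta_e:G_e\to\MZ^n$ is a homomorphism. Also $\beta_{\bar e}(c)=\beta_e(c^{-1})$ and $\beta_{ge}(gcg^{-1})=\beta_e(c)$. We say that $c$ {\em points along} $e$ if $c\in G_e$ and $\beta_e(c)>0$.

\begin{lemma}
\label{le:edge}
Let $e=(v,w)$ be an edge of $T$ and let $1\neq c\in G_e$.
\begin{enumerate}
\item[(i)] Either $c$ or $c^{-1}$ points along $e$.
\item[(ii)] The element $c$ points along at most one edge starting at $v$.
\item[(iii)] If $v=H$ then $G_e=C_H(c)$, and this subgroup is conjugate in $H$ to a cyclically reduced one.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c$ fixes a coset $gH$, then (\ref{eq:displacement}) shows that $\lambda(\|c\|)=0$ and that the foot of $g$ on $L(c)$ lies in $gH$. So we can take $x\in v$ and $y\in w$ on $L(c)$. Put $t=p_c(y)-p_c(x)$. Since $\lambda(t)\neq0$,
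$$\beta_e(c)=\big|t+\|c\|\big|-|t|=\pm\|c\|,$$
with the sign of $t$. This proves (i).

Let $c$ fix a second edge $(v,w')$, and define $t'$ in the same way, with the same $x$. The sequence $w,v,w'$ is geodesic, so $|\lambda(t)-\lambda(t')|=|\lambda(t)|+|\lambda(t')|$. Hence $t$ and $t'$ have opposite signs, which proves (ii).

For (iii) we may assume that $c$ points along $e$. By (i) the map $\beta_e$ is injective, so $G_e$ is abelian and $G_e\leq C_H(c)$. If $h\in C_H(c)$ then $c=hch^{-1}$ points along $he$, so $he=e$ by (ii). Thus $G_e=C_H(c)$. Finally, $x\in H\cap L(c)$, so $x^{-1}G_ex=C_H(x^{-1}cx)$ is cyclically reduced by Lemma \ref{le:centralizer}.
\end{proof}

\subsection{Algebraic structure}

\begin{theorem}
\label{th:structure}
Let $G$ be a finitely generated group with a regular free length function in $\MZ^n$. Then all terms of the series $G_1\leq\cdots\leq G_n=G$ are finitely generated, $G_1$ is free, and for $0\leq i<n$ the group $G_{i+1}$ is an admissible HNN-extension
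$$G_{i+1}=\langle G_i,\ s_1,\ldots,s_k\mid s_j^{-1}cs_j=\phi_j(c)\ \ (c\in C_j)\rangle,$$
with data depending on $i$. In particular, $C_j$ and $D_j=\phi_j(C_j)$ are trivial or cyclically reduced centralizers in $G_i$. Moreover:
\begin{enumerate}
\item[(1)] $C_j$ is free abelian with a basis $c_1,\ldots,c_m$ such that $ht(c_r)=ht(\phi_j(c_r))$ for all $r$ and $ht(c_1)<\cdots<ht(c_m)<ht(s_j)$;
\item[(2)] $l(\phi_j(c))=l(c)$ for all $c\in C_j$;
\item[(3)] no $c\neq1$ in $C_j$ is conjugate to $\phi_j(c)^{-1}$ in $G_i$;
\item[(4)] any two entries of the list $C_1,D_1,\ldots,C_k,D_k$ are equal or not conjugate in $G_i$;
\item[(5)] a non-trivial subgroup occurs in this list at most twice.
\end{enumerate}
\end{theorem}
\begin{proof}
By induction on $n$ it suffices to treat the step from $H=G_{n-1}$ to $G$ and to show that $H$ is finitely generated. For $n=1$ we have $H=1$, and this step says that $G_1$ is free of finite rank.

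The stabilizers of the edges of $T$ starting at $H$ fall into $H$-conjugacy classes. Using Lemma \ref{le:edge}(iii), select one cyclically reduced subgroup from each class. Then choose a set $E$ of representatives of the $H$-orbits of these edges, so that each has a selected subgroup as its stabilizer. By Lemma \ref{le:tree} and Subsection \ref{subsec:hnn} we obtain a presentation (\ref{eq:hnn}), which satisfies (A1) and (4). The set $J$ is finite, because $G$ maps onto the free group on the $s_j$.

For $1\neq c\in C_j$ the elements $c$ and $\phi_j(c)$ are cyclically reduced and conjugate in $G$, so both have length $\|c\|$. This is (2), which is also (A2). By Lemma \ref{le:centralizer}, $C_j$ is isometrically isomorphic to a subgroup of $\MZ^{n-1}$. An echelon basis of this subgroup has strictly increasing heights, and its first element is a shortest non-trivial one. Since $s_j\notin H$, this gives (1).

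Next we observe:
\begin{quote}
$(*)$\quad elements which point along different edges of $E$ are not conjugate in $H$.
\end{quote}
Indeed, if $c$ points along $e$ and $hch^{-1}$ points along $e'$, where $h\in H$, then $he=e'$ by Lemma \ref{le:edge}(ii). Now let $1\neq c\in C_j$. After inverting $c$ if necessary, $c$ points along $e_j$. Then $c^{-1}$ points along $\bar e_j$, and so $\phi_j(c)^{-1}$ points along $s_j^{-1}\bar e_j=e_j'$. Thus $(*)$ gives (3). It also gives (A3), if we take for $a_j$ the shortest element pointing along $e_j$. If some $c\neq1$ fixed three edges of $E$, then $c$ or $c^{-1}$ would point along two of them. This proves (5).

Finally, write a finite generating set of $G$ as words in $H$ and the $s_j$. Let $K$ be generated by the elements of $H$ which occur in these words and by all $C_j$ and $D_j$. Then $K$ is finitely generated and $G=\langle K,s_1,\ldots,s_k\rangle$. Write $h\in H$ as a word in $K$ and the $s_j$ with the fewest stable letters. If there were any, Britton's lemma would allow us to replace a subword containing two of them by an element of $C_j\cup D_j\subseteq K$. Hence $H=K$.
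\end{proof}

\begin{remark}
Trivial associated subgroups are allowed in \cite[Theorem 6]{KMRS}, but are not mentioned in \cite[Theorem 7]{KMRS}. They can be avoided by moving their stable letters into the first group. Namely, let $S_i$ be the set of stable letters with trivial associated subgroups which are added after $G_i$, and replace $G_i$ by $G_i*F(S_i)$. The new series starts with a free group of finite rank and ends with $G$, and its steps are the HNN-extensions by the remaining letters. A free factor is malnormal, so the associated subgroups are still centralizers and (1)--(5) still hold.
\end{remark}

\section{Length functions on HNN-extensions}
\label{sec:hnn}

This section is independent of Section \ref{sec:structure}, apart from Corollary \ref{co:iff} and the remark after it. We prove the following.

\begin{theorem}
\label{th:converse}
Let $H$ be a group with a regular free length function $l$ in $\Lambda$, and let $G$ be an admissible HNN-extension of $H$. Then $l$ extends to a regular free length function $G\to\Lambda\oplus\MZ$.
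\end{theorem}

\subsection{Distances between axes}

Until the end of the proof, axes and centralizers are taken in $H$. Call $a\neq1$ {\em minimal} if $\|a\|\leq\|h\|$ for all $h\neq1$ in $C_H(a)$. The shortest non-trivial elements of a cyclically reduced centralizer are minimal, and so are their conjugates. ``For large $x$'' means for all $x$ from some point of the axis onwards.

\begin{lemma}
\label{le:stable}
Let $a,b\in H$ be distinct minimal elements and let $g\in H$. Then
\begin{enumerate}
\item[(i)] $d(g,x)-p_a(x)$ is constant for large $x\in L(a)$;
\item[(ii)] $d(x,y)-p_a(x)-p_b(y)$ is constant for large $x\in L(a)$ and $y\in L(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $m$ is the foot of $g$ and $x\geq m$, then $d(g,x)=d(g,m)+p_a(x)-p_a(m)$.

(ii) Let $x_0\in L(a)$ and $y_0\in L(b)$ be the feet of $1$. Put $R=\{x\in L(a)\mid x\geq x_0\}$ and $S=\{y\in L(b)\mid y\geq y_0\}$. By the formula just given we may assume that $p_a=l$ on $R$ and $p_b=l$ on $S$. The expression in (ii) then equals $-2(x\cdot y)$.

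Suppose that $(x\cdot y)<\min\{l(x),l(y)\}$ for some $x\in R$, $y\in S$. For $x'\geq x$ and $y'\geq y$ we have $(x\cdot x')=l(x)$ and $(y\cdot y')=l(y)$. Two applications of (L3) give $(x\cdot y)=(x'\cdot y)=(x'\cdot y')$, as required.

Otherwise $l$ embeds $R\cup S$ isometrically into $\Lambda$, and we derive a contradiction. Let $U$ be the non-empty set of all $u\in R\cup S$ with $l(u)\geq\max\{l(x_0),l(y_0)\}$, and let $u\in U$. By (i), $d(u,x)=|l(u)-l(x)|$ increases with $x$ for large $x\in R$, so $l(x)>l(u)$ for some $x\in R$. Hence $u\in[x_0,x]\subseteq R$. In the same way $u\in S$. Therefore $a$ and $b$ both map $U$ into itself, adding $\|a\|$ and $\|b\|$ to lengths. Since $l$ is injective on $U$, we get $abu=bau$, so $a$ and $b$ commute. By minimality $\|a\|=\|b\|$. Then $au=bu$, and $a=b$.
\end{proof}

\subsection{Bridges between cosets}

Let $G$ be given by (\ref{eq:hnn}), and let $T$ be its Bass--Serre tree, with edges $e_j,e_j'$ as in Subsection \ref{subsec:hnn}. Each vertex of $T$ is a coset of $H$, and it is a median tree under $d(x,y)=l(x^{-1}y)$.

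To each edge $e$ we attach an ordered subset $L_e$ of its initial coset. With $a_j,b_j$ as in (A3), put
$$L_{e_j}=L(a_j),\qquad L_{e_j'}=L(b_j),$$
and denote their coordinates by $p_j$ and $q_j$. If $C_j=1$, let both sets be $\{1\}$, with $p_j=q_j=0$. Otherwise the stabilizers of these edges are $C_j=C_H(a_j)$ and $D_j=C_H(b_j)$, and they act on the two axes by translations (Lemma \ref{le:centralizer}). So the rule $L_{ge}=gL_e$ defines $L_e$ for all edges, with its order and with a coordinate up to an additive constant.

Let $\omega=(0,1)\in\Lambda\oplus\MZ$. Define the length of a bridge between a point of $L_e$ and a point of $L_{\bar e}$, where $e=ge_j$, by
\begin{equation}
\label{eq:delta}
\delta(gx,gs_jy)=\delta(gs_jy,gx)=\omega-p_j(x)-q_j(y),\qquad x\in L_{e_j},\ y\in L_{e_j'}.
\end{equation}
This is positive, and we check that it does not depend on the choice of $g$. For $C_j=1$ there is only one choice. Otherwise, replacing $g$ by $gc^{-1}$ with $c\in C_j$ replaces $x,y$ by $cx,\phi_j(c)y$, so we need $\tau_{a_j}=-\tau_{b_j}\circ\phi_j$. By Lemma \ref{le:centralizer} and (A2), both sides are isometric embeddings of $C_j$ into $\Lambda$. Both send $1$ to $0$ and $a_j$ to $l(a_j)$, so they agree by (T4). Thus $\delta$ is well defined and $G$-invariant.

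\subsection{Main construction}

A {\em system of bridges} is any family $\bx=(x_e)$ with $x_e\in L_e$ for each edge $e$ of $T$. The systems form a directed set under the componentwise order. By Lemma \ref{le:bridge}, each system makes $G$ a median tree, whose metric $d_\bx$ is given by (\ref{eq:path}) and (\ref{eq:delta}).

\begin{lemma}
\label{le:limit}
For fixed $f,g\in G$, the distance $d_\bx(f,g)$ is a non-increasing function of $\bx$, and it is constant from some system onwards.
\end{lemma}
\begin{proof}
We may assume that $fH\neq gH$. Moving one of the points $x_i,y_i$ in (\ref{eq:path}) forward by a distance $t$ lowers one $\delta$-term by $t$ and raises one $d$-term by at most $t$. This proves the first assertion.

For the second, subtract the coordinate of each $x_i$ and $y_i$ from the $d$-term in which the point occurs, and add it to the $\delta$-term. The sum is unchanged, and the $\delta$-terms become constant. It remains to see that the modified $d$-terms are eventually constant.

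If a $d$-term has only one variable endpoint, we translate it into $H$ and apply Lemma \ref{le:stable}(i). If it has two, they range over $L_e$ and $L_{e'}$ for two distinct edges with non-trivial stabilizers and a common origin, which we may take to be $H$. Each of these edges has the form $he_j$ or $he_j'$ with $h\in H$, and its set is the ordered axis of the minimal element $ha_jh^{-1}$ or $hb_jh^{-1}$. Distinct edges give distinct elements: for different $H$-orbits by (A3), and within one orbit because $G_{e_j}=C_H(a_j)$ and $G_{e_j'}=C_H(b_j)$. So Lemma \ref{le:stable}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:converse}]
By Lemma \ref{le:limit} we can define
$$D(f,g)=\min_{\bx}d_\bx(f,g),$$
and on any finite subset of $G$ the function $D$ agrees with a single $d_\bx$. Hence $D$ is a metric satisfying (M1). It is left invariant, since $G$ permutes the systems of bridges and preserves $d$ and $\delta$. It agrees with $d$ on $H$.

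Given three points, choose $\bx$ with $D=d_\bx$ on them, and let $m$ be their median for $d_\bx$. For any two $f,g$ of the three,
$$D(f,g)\leq D(f,m)+D(m,g)\leq d_\bx(f,m)+d_\bx(m,g)=d_\bx(f,g)=D(f,g).$$
So $m$ is a median for $D$, and (M2) holds. Finally, $G$ has no element of order two, because $H$ has none. By Lemma \ref{le:metric}, $g\mapsto D(1,g)$ is a regular free length function.
\end{proof}

\subsection{Consequences}

\begin{corollary}
\label{co:one}
Let $H$ have a regular free length function $l$ in $\Lambda$, where $\Lambda=\MZ^n$ or $\Lambda=\MZ[t]$. Let $\phi:A\to B$ be a length-preserving isomorphism between cyclically reduced centralizers in $H$, such that no $a\neq1$ in $A$ is conjugate to $\phi(a)^{-1}$ in $H$. Then $l$ extends to a regular free length function in $\Lambda\oplus\MZ$ on
$$G=\langle H,z\mid z^{-1}az=\phi(a)\ \ (a\in A)\rangle.$$
\end{corollary}
\begin{proof}
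Every non-zero subgroup of $\Lambda$ has a least positive element. So $A$ has a shortest non-trivial element by Lemma \ref{le:centralizer}, and the extension is admissible.
\end{proof}

\begin{remark}
Theorem 8 of \cite{KMRS} is worded with values in $\MZ[t]$ for both $H$ and $G$, under the standing assumption of its section that the lengths in $H$ lie in some $\MZ^n$. As $\MZ^{n+1}\subset\MZ[t]$, Corollary \ref{co:one} contains it. Without that assumption the range cannot always be kept equal to $\MZ[t]$. Take $H=A=B=\MZ[t]$, $l(h)=|h|$ and $\phi=\mathrm{id}$. Lemma \ref{le:centralizer} would give an injection of $G=H\times\MZ$ into $\MZ[t]$ which is already onto on $H$.
\end{remark}

Theorems \ref{th:structure} and \ref{th:converse} together give the following.

\begin{corollary}
\label{co:iff}
Let $n\geq1$. A finitely generated group has a regular free length function in $\MZ^n$ if and only if it is an admissible HNN-extension of a finitely generated group equipped with a regular free length function in $\MZ^{n-1}$.
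\end{corollary}

\begin{remark}
Here (A3) cannot be replaced by conditions (1)--(5) of Theorem \ref{th:structure}. They hold for the extension of $F(a,b)$ with relations $s_1^{-1}as_1=b$ and $s_2^{-1}bs_2=a^{-1}$. But the centralizer of $(s_1s_2)^2$ contains the non-commuting elements $a$ and $s_1s_2$, so by Lemma \ref{le:centralizer} this group has no regular free length function.
\end{remark}

\end{document}
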